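# When does a Souslin tree force a square?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayut, Rinot and You proved that a proxy principle with clubs of order type at most λ yields a λ⁺-Souslin tree that forces $\square_\lambda$. We find the exact condition. If λ is uncountable and $2^\lambda=\lambda^+$, such a tree exists if and only if weak square and the proxy principle with no bound on order types both hold. We also obtain square-adding Souslin trees from new hypotheses at successors of regular cardinals, at successors of singular cardinals, and at inaccessibles. For example, at a non-Mahlo inaccessible κ, $\diamondsuit(\kappa)$ alone yields a κ-Souslin tree forcing $\square(\kappa)$.

## 1. Introduction

Throughout, κ is a regular uncountable cardinal and λ is an uncountable cardinal. Limit ordinals are nonzero, and Souslin trees are normal. For a set $x$ of ordinals put
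$$x'=\{\alpha>0:\sup(x\cap\alpha)=\alpha\},\qquad \operatorname{acc}(x)=x\cap x',\qquad \operatorname{nacc}(x)=x\setminus x',$$
and $\operatorname{cl}(x)=x\cup(x'\cap\sup x)$. Call $x$ *discrete* if $\operatorname{acc}(x)=\emptyset$. A club $C$ in α *hits* $B$ if $\operatorname{nacc}(C)\cap B$ is cofinal in α.

A *coherent system* on κ assigns to each limit $\alpha<\kappa$ a nonempty set $\mathcal C_\alpha$ of fewer than κ clubs in α, such that $C\cap\beta\in\mathcal C_\beta$ whenever $C\in\mathcal C_\alpha$ and $\beta\in\operatorname{acc}(C)$. Weak square, $\square^*_\lambda$, says that there is a coherent system on $\lambda^+$ whose clubs have order type at most λ. Jensen's $\square_\lambda$ requires in addition that $|\mathcal C_\alpha|=1$ for all α.

A system *guesses on* $S\subseteq\kappa$ if for every cofinal $B\subseteq\kappa$ there is $\alpha\in S$ such that every member of $\mathcal C_\alpha$ hits $B$. Thinning out $B$ shows that there are then stationarily many such α. We write:

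* $\mathsf P(S)$: $\diamondsuit(\kappa)$ holds, and some coherent system guesses on $S$.
* $\mathsf P_\lambda(S)$: the same, with all clubs of order type at most λ.

These are the Brodsky–Rinot proxy principles $\mathrm P_\xi(\kappa,\kappa,\sqsubseteq,1,\{S\},\kappa,1)$ for $\xi=\kappa$ and $\xi=\lambda$ [1, 4].

### Previous results

The main theorem of Hayut, Rinot and You [6, Theorem 3.4] turns a wide proxy principle into a Souslin tree forcing the corresponding narrow principle, with the same bound on order types. In particular [6, Corollaries 4.1 and 4.3]:

* $\mathsf P_\lambda(\lambda^+)$ yields a λ⁺-Souslin tree forcing $\square_\lambda$;
* $\mathsf P(\kappa)$ yields a κ-Souslin tree forcing $\square(\kappa)$.

No converse is proved there. Using [1–3] and suitable instances of GCH, they obtain a tree forcing $\square_\lambda$ in three situations:

* λ is regular and $\diamondsuit(E^{\lambda^+}_\lambda)$ holds;
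* after Prikry forcing at λ;
* $\square^*_\lambda$ holds and some stationary subset of $E^{\lambda^+}_{\ne\operatorname{cf}\lambda}$ does not reflect.

At an inaccessible they assume diamond on a nonreflecting stationary set, using [4, Theorem 4.26].

### New results

Call a forcing *mild* if it is κ-cc and adds no sequences of ordinals of length less than κ. Trivial forcing and κ-Souslin trees are mild, as are two-step iterations of mild forcings.

**Theorem A.** *Suppose $\kappa=\lambda^+=2^\lambda$. The following are equivalent.*

1. *Some κ-Souslin tree forces $\square_\lambda$.*
2. *Some mild forcing forces $\square_\lambda$.*
3. *$\square^*_\lambda$ and $\mathsf P(\kappa)$ hold.*
4. *$\square^*_\lambda$ holds and some mild forcing forces $\mathsf P(\kappa)$.*

*If λ is regular, they are also equivalent to:*

5. *$\mathsf P_\lambda(E^\kappa_\lambda)$ holds.*

*Suppose λ is regular and these conditions hold. If $\lambda^{\aleph_0}=\lambda$, the tree in (1) can be taken countably complete. If $\lambda^{<\lambda}=\lambda$, some λ-complete κ-Souslin tree forces Baumgartner's $\square^B_\lambda$.*

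As in [6], $\square^B_\lambda$ is $\square_\lambda$ with coherence waived for clubs of order type less than λ whose nonaccumulation points are successor ordinals.

The implication (3)⇒(1) replaces the hypothesis $\mathsf P_\lambda(\lambda^+)$ of [6] by two of its consequences, whose witnesses may be unrelated. Nothing is lost in the conclusion, since $\square_\lambda+2^\lambda=\lambda^+$ implies $\mathrm P_\lambda(\lambda^+,2,\sqsubseteq,1,\{\lambda^+\},2,1)$ [1, §3]. The implication (2)⇒(3) shows that the new hypothesis is optimal under $2^\lambda=\lambda^+$.

**Theorem B.** *Suppose $2^{<\lambda}=\lambda$, $\kappa=\lambda^+=2^\lambda$, and $\square^*_\lambda$ holds (the last is automatic for regular λ). Each of the following yields a κ-Souslin tree forcing $\square_\lambda$:*

* *(i) $\square(\kappa)$ holds;*
* *(ii) some stationary subset of $E^\kappa_{<\lambda}$ does not reflect.*

*In fact, such a tree exists if and only if some mild forcing forces (i), if and only if some mild forcing forces (ii).*

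For singular λ, clause (ii) covers every nonreflecting stationary subset of $\lambda^+$. Schimmerling asked whether GCH and $\square^*_\lambda$ yield a λ⁺-Souslin tree for singular λ. Brodsky and Rinot [3] answered this positively given a nonreflecting stationary subset of $E^{\lambda^+}_{\ne\operatorname{cf}\lambda}$. Clause (ii) removes their restriction on the cofinality.

**Corollary.**

* *(a) Assume GCH. If λ is regular and $\lambda^+$ is not weakly compact in $L$, then a countably complete λ⁺-Souslin tree forces $\square_\lambda$.*
* *(b) If λ is a singular strong limit and $\square^*_\lambda$ holds, then after adding one Cohen subset of $\lambda^+$ there is a λ⁺-Souslin tree forcing $\square_\lambda$.*

The nonreflection hypothesis of [6] gives only "not Mahlo in $L$" in place of "not weakly compact in $L$" in (a).

**Theorem C.** *Let κ be strongly inaccessible. Suppose $\diamondsuit(S)$ holds for some $S\subseteq\kappa$ such that $S\cap\delta$ is nonstationary in δ for every strongly inaccessible $\delta<\kappa$. Then $\mathsf P(\kappa)$ holds, and some κ-Souslin tree forces $\square(\kappa)$. In particular, if κ is not Mahlo, then $\diamondsuit(\kappa)$ suffices.*

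This improves [6, Theorem C], since $S$ may now reflect at singular ordinals.

We do not know whether (3) implies $\mathsf P_\lambda(\lambda^+)$ for singular λ, and we prove no converse at Mahlo cardinals.

### Quoted results

Besides textbook facts, the proofs use the following.

* **F1** (Shelah [12]). If $2^\lambda=\lambda^+$, then $\diamondsuit(S)$ holds for every stationary $S\subseteq E^{\lambda^+}_{\ne\operatorname{cf}\lambda}$.
* **F2** (Rinot [9]; see also [10, §§4–5]). If $2^{<\lambda}=\lambda$, $2^\lambda=\lambda^+$ and $\square(\lambda^+)$ holds, then $\mathsf P(\lambda^+)$ holds.
* **F3** (Todorčević [13]). If κ is not weakly compact in $L$, then $\square(\kappa)$ holds.
* **F4** (Fuchs–Rinot [5]). If λ is a singular strong limit and $\square^*_\lambda$ holds, then adding a Cohen subset of $\lambda^+$ adds a nonreflecting stationary subset of $E^{\lambda^+}_{\operatorname{cf}\lambda}$.

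## 2. Tools

### Thin families

A family $\mathcal F$ of bounded subsets of κ is *thin* if $|\{x\cap\alpha:x\in\mathcal F\}|<\kappa$ for every $\alpha<\kappa$. A union of fewer than κ thin families is thin.

The clubs of a coherent system form a thin family. Indeed, each $C\cap\alpha$ is finite, or is the union of a finite set and a member of some $\mathcal C_\beta$ with $\beta\le\alpha$. Conversely, a thin family $\mathcal F$ of clubs that contains a club in every limit ordinal *generates* the coherent system
$$\mathcal C_\alpha=\{C\cap\alpha:C\in\mathcal F,\ \alpha\in C'\}.$$

**Lemma 2.1.** *Let $\kappa=\lambda^+$, and suppose a mild forcing forces that $\dot{\mathcal F}$ is a nonempty thin family. Then*
$$\mathcal F^*=\{x:\text{some condition forces }\check x\in\dot{\mathcal F}\}$$
*is thin, and it is forced that $\dot{\mathcal F}\subseteq\mathcal F^*$.*

*Proof.* No bounded subsets of κ are added. Given α, fix a name for a λ-sequence listing $\{x\cap\alpha:x\in\dot{\mathcal F}\}$. By the chain condition, each entry has at most λ possible values. ∎

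### Walks

We use Todorčević's walks [13]. A *C-sequence* $\langle e_\beta:\beta<\kappa\rangle$ has $e_0=\emptyset$, $e_{\beta+1}=\{\beta\}$, and $e_\beta$ club in β for limit β. It is thin if its range is thin.

The *walk* from δ to $\alpha\le\delta$ is the sequence $\delta=\delta_0>\dots>\delta_n=\alpha$ given by $\delta_{j+1}=\min(e_{\delta_j}\setminus\alpha)$. Put
$$\rho(\alpha,\delta)=n,\qquad \ell(\alpha,\delta)=\sup\bigcup_{j<n}(e_{\delta_j}\cap\alpha),\qquad \operatorname{tr}(\alpha,\delta)=\langle e_{\delta_j}\cap\alpha:j\le n\rangle .$$
If the C-sequence is thin, then for fixed α there are fewer than κ values of $\operatorname{tr}(\alpha,\delta)$. A walk passing through γ is the walk to γ followed by a walk from γ. The next three facts follow directly from the definition.

**(W1)** Let $\xi<\alpha$, and let $j\le n$ be least with $e_{\delta_j}\cap[\xi,\alpha)\neq\emptyset$. The walk from δ to ξ is $\delta_0,\dots,\delta_j$, followed by the walk from $\min(e_{\delta_j}\setminus\xi)<\alpha$ to ξ. Thus $\operatorname{tr}(\alpha,\delta)$ determines $j$, the part of this walk below α, and $\operatorname{tr}(\xi,\delta)$.

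**(W2)** If $\ell(\alpha,\delta)<\xi\le\alpha$, the walk from δ to ξ passes through α. If α is a limit ordinal belonging to no $\operatorname{acc}(e_\beta)$, then $\ell(\alpha,\delta)<\alpha$.

**(W3)** For limit α, let $m\le n$ be least with $\alpha\in e_{\delta_m}'$, and let $\eta=\sup\bigcup_{j<m}(e_{\delta_j}\cap\alpha)$. Then $\eta<\alpha$, and the walk from δ to any $\xi\in(\eta,\alpha)$ begins with $\delta_0,\dots,\delta_m$.

### Selecting one club

Let $\vec A=\langle A_\xi:\xi<\kappa\rangle$ and let $K$ be a club in a limit ordinal. Form $K[\vec A]$ by adding the point $\min(A_\xi\cap(\eta,\xi))$, when it exists, for each pair $\eta<\xi$ of consecutive elements of $K$.

This operation preserves limit points and order type. It takes thin families to thin families, since $K\cap\alpha$ determines $K[\vec A]\cap\alpha$ up to one point. If $A_\xi$ is a cofinal subset of $B\cap\xi$ for cofinally many limit $\xi\in\operatorname{nacc}(K)$, then $K[\vec A]$ hits $B$.

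The next lemma adapts Kunen's proof that $\diamondsuit^-$ implies $\diamondsuit$, as in [9, 10].

**Lemma 2.2.** *Let $\kappa=\lambda^+$, assume $\diamondsuit(\kappa)$, and let $S\subseteq\kappa$. Let $\mathcal K$ be a thin family of clubs of order type at most λ, containing a club in every limit ordinal. Suppose that $\operatorname{acc}(K)\cap S=\emptyset$ for all $K\in\mathcal K$, and that every cofinal $B\subseteq\kappa$ is hit by some $K\in\mathcal K$ with $\sup K\in S$. Then $\mathsf P_\lambda(S)$ holds.*

*Proof.* List the members of $\mathcal K$ with supremum α as $\langle K^i_\alpha:i<\lambda\rangle$. By diamond, fix $\vec A^i=\langle A^i_\xi:\xi<\kappa\rangle$ for $i<\lambda$ such that, for any sequence $\langle B_i:i<\lambda\rangle$ of subsets of κ, stationarily many ξ satisfy $A^i_\xi=B_i\cap\xi$ for all $i$. Put $C^i_\alpha=K^i_\alpha[\vec A^i]$.

We claim that for some $i$, every cofinal set is hit by some $C^i_\alpha$ with $\alpha\in S$. Otherwise choose a counterexample $B_i$ for each $i$. The limit ordinals ξ such that, for all $i$, the set $A^i_\xi$ equals $B_i\cap\xi$ and is cofinal in ξ form a cofinal subset of κ. Some $K^i_\alpha$ with $\alpha\in S$ hits this set. Then $C^i_\alpha$ hits $B_i$, a contradiction.

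For $i$ as claimed, the system generated by the clubs $C^i_\alpha$ has $\mathcal C_\alpha=\{C^i_\alpha\}$ for limit $\alpha\in S$. So it guesses on $S$. ∎

## 3. Constructing the tree

We use the microscopic method of [1]. As in [6], nodes are approximations to a square sequence. The difference is that the club guiding a branch need not be the club written on it.

A *decoration* of a club $C$ is a function $q$ on $C'$ such that each $q(\gamma)\subseteq C$ is a club in γ, and $q(\beta)=q(\gamma)\cap\beta$ for $\beta\in\operatorname{acc}(q(\gamma))$. A *decoration of a coherent system* assigns to each limit α a set $\mathcal A_\alpha$ of fewer than κ pairs $(C,q)$, where $C\in\mathcal C_\alpha$ and $q$ decorates $C$, such that:

* every $C\in\mathcal C_\alpha$ occurs in some pair;
* if $(C,q)\in\mathcal A_\alpha$ and $\beta\in\operatorname{acc}(C)$, then $(C\cap\beta,q{\restriction}(\beta+1))\in\mathcal A_\beta$.

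The *trivial* decoration is $q(\gamma)=C\cap\gamma$.

Closing every $\mathcal C_\alpha$ under nonempty final segments preserves coherence and guessing. We assume in this section that this has been done.

**Lemma 3.1.** *If $\square^*_\lambda$ holds, every coherent system on $\lambda^+$ has a decoration in which every $q(\gamma)$ has order type at most λ.*

*Proof.* Walk along a thin C-sequence with order types at most λ. For limit $\gamma\le\delta$ put $q_\delta(\gamma)=e_{\delta_m}\cap(\eta,\gamma)$, where $m,\eta$ are given by (W3) for the walk from δ to γ.

If $\beta\in\operatorname{acc}(q_\delta(\gamma))$, the walk to β gives the same $m$, $\delta_m$ and η. Hence $q_\delta(\beta)=q_\delta(\gamma)\cap\beta$. By (W1), $\operatorname{tr}(\varepsilon,\delta)$ determines $q_\delta{\restriction}(\varepsilon+1)$. So for each ε there are at most λ such restrictions.

Given $C\in\mathcal C_\alpha$ of order type ε, let $\pi:\varepsilon+1\to C\cup\{\alpha\}$ be the increasing enumeration. For each $\delta\in[\varepsilon,\lambda^+)$, put into $\mathcal A_\alpha$ the pair $(C,q)$ with
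$$q(\pi(\gamma))=\pi[q_\delta(\gamma)]\qquad(\gamma\le\varepsilon\text{ limit}).$$
Then $|\mathcal A_\alpha|\le\lambda$. The restriction of this pair to any $\beta\in\operatorname{acc}(C)$ arises from $C\cap\beta$ and the same δ. ∎

**Proposition 3.2.** *Let $\chi<\kappa$ be an infinite regular cardinal with $\nu^{<\chi}<\kappa$ for all $\nu<\kappa$. Assume $\diamondsuit(\kappa)$, and let $\langle\mathcal A_\alpha\rangle$ decorate a system that guesses on $E^\kappa_{\ge\chi}$. Then some χ-complete κ-Souslin tree adds a sequence of clubs $D_\alpha\subseteq\alpha$ such that, for each limit α, one of the following holds:*

* *(a) $D_\alpha=q(\alpha)$ for some $(C,q)\in\mathcal A_\alpha$, and $D_\beta=D_\alpha\cap\beta$ for all $\beta\in\operatorname{acc}(D_\alpha)$;*
* *(b) $\operatorname{otp}(D_\alpha)=\operatorname{cf}\alpha<\chi$, and $\operatorname{nacc}(D_\alpha)$ consists of successor ordinals.*

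*Proof.* Fix a diamond sequence $\langle A_\beta:\beta<\kappa\rangle$. Level $T_\alpha$ will consist of functions with domain $\alpha+1$, and the order is extension. We maintain that each node extends to every higher level built so far. Give the nodes distinct codes below κ as they are constructed, and let $\Omega_\beta$ be the set of nodes below level β whose codes lie in $A_\beta$.

Once $T_\beta$ is built, fix for each lower node $y$ an extension $\operatorname{ext}(y,\beta)\in T_\beta$. Choose it to extend a member of $\Omega_\beta$ if possible.

Let $T_0=\{\langle0\rangle\}$ and $T_{\alpha+1}=\{t^\frown\langle i\rangle:t\in T_\alpha,\ i<2\}$.

Let α be a limit. For $(C,q)\in\mathcal A_\alpha$ and $x\in T_{\min C}$, define nodes $b_\beta$ for $\beta\in C\cup\{\alpha\}$ as follows:

* $b_{\min C}=x$;
* $b_\beta=\operatorname{ext}(b_\eta,\beta)$ if $\eta<\beta$ are consecutive in $C$;
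* $b_\beta=\bigl(\bigcup_{\eta\in C\cap\beta}b_\eta\bigr)^\frown\langle q(\beta)\rangle$ if $\beta\in C'$.

Put every resulting $b_\alpha$ into $T_\alpha$. For $\beta\in\operatorname{acc}(C)$, the recursion up to β is the one performed at stage β for $x$ and the restriction of $(C,q)$. Hence $b_\beta\in T_\beta$, and the recursion is well defined.

If $\operatorname{cf}\alpha<\chi$, also fix a club $d_\alpha$ as in (b), and add $(\bigcup b)^\frown\langle d_\alpha\rangle$ to $T_\alpha$ for every cofinal branch $b$ through the earlier levels.

We have $|T_\alpha|<\kappa$. Every earlier node extends to $T_\alpha$, because $\min C$ can be arbitrarily large below α. The resulting tree $T$ is χ-complete.

Let $M$ be a maximal antichain of $T$. Let $B$ be the set of limit β such that $\Omega_\beta=M\cap T_{<\beta}$ and this set is a maximal antichain of $T_{<\beta}$. Then $B$ is stationary. For $\beta\in B$, every $\operatorname{ext}(y,\beta)$ extends a member of $M$. Choose α with $\operatorname{cf}\alpha\ge\chi$ such that every $C\in\mathcal C_\alpha$ hits $B$. Every node of $T_\alpha$ then extends a member of $M$, so $|M|<\kappa$. Since $T$ splits at every node, it is Souslin.

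Let $D_\alpha$ be the value at α of the union of the generic branch. If the branch passes through a node $b_\alpha$, then $D_\beta=q(\beta)$ for all $\beta\in C'$, which gives (a). Otherwise (b) holds. ∎

Closing $T$ under initial segments gives a forcing-equivalent streamlined tree in the sense of [6].

## 4. Recovering the proxy principle

In this section $\kappa=\lambda^+=2^\lambda$, so $\diamondsuit(\kappa)$ holds by F1. Consider the statement:

**(†)** There are a thin C-sequence $\langle e_\beta:\beta<\kappa\rangle$ and a set $H$ of limit ordinals such that:

* $\operatorname{otp}(e_\beta)\le\lambda$ for all β, with strict inequality if λ is singular;
* $H\cap\operatorname{acc}(e_\beta)=\emptyset$ for all β;
* $\diamondsuit(H)$ holds.

**Lemma 4.1.** *$\square_\lambda$ implies (†), with $H\subseteq E^\kappa_{<\lambda}$.*

*Proof.* Let $\langle C_\beta\rangle$ be a $\square_\lambda$-sequence. If λ is singular, we may assume as usual that all order types are less than λ [7]. Fix an infinite regular $\theta<\lambda$ other than $\operatorname{cf}\lambda$, and an ε such that $H=\{\beta\in E^\kappa_\theta:\operatorname{otp}(C_\beta)=\varepsilon\}$ is stationary. Remove the first $\varepsilon+1$ elements from each $C_\beta$ of order type greater than ε. The resulting sequence is thin and has no accumulation point in $H$. Finally, F1 gives $\diamondsuit(H)$. ∎

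**Proposition 4.2.** *If a mild forcing forces (†), then $\square^*_\lambda$ and $\mathsf P(\kappa)$ hold in the ground model. If λ is regular, so does $\mathsf P_\lambda(E^\kappa_\lambda)$.*

Weak square follows by applying Lemma 2.1 to the C-sequence. We prove the rest separately for regular and singular λ. All walks are along the C-sequence given by (†).

### 4.1. Regular λ

The use of walks of bounded length into a nonreflecting set is in the spirit of Kojman and Shelah [8].

Work in the extension. By $\diamondsuit(H)$, fix $\vec A^i=\langle A^i_\gamma:\gamma<\kappa\rangle$ for $i<\omega$ that guess countable sequences of subsets of κ at points of $H$. For cofinal $B\subseteq\kappa$ let
$$G(B)=\{\gamma\in H:\text{for some }i,\ A^i_\gamma\subseteq B\text{ and }\sup A^i_\gamma=\gamma\}.$$
Let $\mathcal G$ be the family of countable intersections of such sets. Each member of $\mathcal G$ is cofinal in κ.

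Call $n<\omega$ *good* if for every $G\in\mathcal G$ there is $\alpha\in E^\kappa_\lambda$ such that $\{\xi\in G\cap\alpha:\rho(\xi,\alpha)\le n\}$ is cofinal in α.

Some $n$ is good. Otherwise, intersect counterexamples for all $n$, and take a limit point α of the intersection with $\operatorname{cf}\alpha=\lambda>\omega$. Then $\rho(\cdot,\alpha)$ is constant on a subset of the intersection that is cofinal in α, a contradiction.

Let $n$ be the least good number. Clearly $n>0$. Let $G_0$ witness that $n-1$ is not good, and for $\alpha\in E^\kappa_\lambda$ put
$$Y_\alpha=\{\xi\in G_0\cap\alpha:\rho(\xi,\alpha)=n\}.$$
These sets form a thin family by (W1).

If $\beta<\alpha$ belongs to $H\cup E^\kappa_\lambda$, then β lies in no $\operatorname{acc}(e_\zeta)$. By (W2), for all sufficiently large $\xi<\beta$,
$$\rho(\xi,\alpha)=\rho(\beta,\alpha)+\rho(\xi,\beta).$$
Taking $\beta\in Y_\alpha$ shows that $Y_\alpha$ is discrete. Taking $\beta\in E^\kappa_\lambda$ shows that all large $\xi\in Y_\alpha\cap\beta$ have $\rho(\xi,\beta)\le n-1$, so $Y_\alpha\cap\beta$ is bounded in β by the choice of $G_0$. Hence $\operatorname{otp}(Y_\alpha)\le\lambda$.

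Let $\mathcal K$ consist of the $e_\beta$ for limit β, and the clubs $\operatorname{cl}(Y_\alpha)[\vec A^i]$ for $i<\omega$ and $\sup Y_\alpha=\alpha$. This is a thin family of clubs of order type at most λ.

Given a cofinal $B$, apply the goodness of $n$ to $G(B)\cap G_0$. By the choice of $G_0$, we get α such that $G(B)\cap Y_\alpha$ is cofinal in α. One $i$ witnesses membership in $G(B)$ for cofinally many of these points. So $\operatorname{cl}(Y_\alpha)[\vec A^i]$ hits $B$.

In the ground model, the family $\mathcal K^*$ of Lemma 2.1 therefore satisfies the hypotheses of Lemma 2.2 with $S=E^\kappa_\lambda$. Hence $\mathsf P_\lambda(E^\kappa_\lambda)$ holds. ∎

### 4.2. Singular λ

Now the ground model need not provide a nonreflecting stationary set on which to select one club. Instead we arrange that *all* possible values of a name hit the required set.

Fix a ground-model diamond sequence $\langle B_\alpha:\alpha<\kappa\rangle$, and work in the extension.

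**Labelled intervals.** Fix a $\diamondsuit(H)$-sequence $\langle A_\gamma:\gamma\in H\rangle$. Discard from $H$ every γ that fails $\operatorname{otp}(A_\gamma)=\gamma=\lambda\cdot\gamma$. For each cofinal $B\subseteq\kappa$, the set $\{\gamma\in H:A_\gamma\subseteq B\}$ remains stationary.

For $\gamma\in H$, a *γ-interval* is an interval $(y,z]$ where $y<z$ are consecutive in $A_\gamma$. The γ-intervals are pairwise disjoint. Label them with finite subsets of λ, so that every finite subset occurs as a label cofinally often in γ. This is possible because $\operatorname{otp}(A_\gamma)=\lambda\cdot\gamma$.

**Protected points.** Call a limit α *active* if $\{\gamma\in H\cap\alpha:A_\gamma\subseteq B_\alpha\}$ is cofinal in α. In that case fix a cofinal subset $P_\alpha$ of this set, of order type $\operatorname{cf}\alpha$. For $\beta<\kappa$ let
$$R_\beta=\bigcup\{P_\alpha:\alpha\in e_\beta'\text{ is active}\}.$$
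Then $|R_\beta|\le|e_\beta|<\lambda$. For each $\gamma\in R_\beta$ and each $\zeta\in H$ on the walk from β to γ, at most one ζ-interval contains γ. So we can choose $i_\beta<\lambda$ such that:

> **(∗)** If $\gamma\in R_\beta$, and $\zeta\in H$ is on the walk from β to γ, then $i_\beta$ is not in the label of a ζ-interval containing γ.

**The clubs.** Fix a limit $\delta<\kappa$. The *ancestors* of $\xi\le\delta$ are the ordinals other than ξ on the walk from δ to ξ. For $\gamma\in H\cap(\delta+1)$, by recursion on $\rho(\gamma,\delta)$, let $I_\gamma=(y_\gamma,z_\gamma]$ be the first γ-interval such that:

* (a) its label is $\{i_\beta:\beta\text{ is an ancestor of }\gamma\}$;
* (b) $y_\gamma\ge\ell(\gamma,\delta)$;
* (c) $y_\gamma\ge z_\zeta$ for every ancestor $\zeta\in H$ of γ with $z_\zeta<\gamma$.

Such an interval exists, since $\ell(\gamma,\delta)<\gamma$. By (b) and (W2):

> **(∗∗)** If $\xi\in I_\gamma$, then γ is an ancestor of ξ.

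Delete the corresponding open intervals:
$$X_\delta=\delta\setminus\bigcup_{\gamma\in H\cap(\delta+1)}(y_\gamma,z_\gamma).$$
This set is closed in δ. The only ancestor of a point of $e_\delta$ is δ, so by (∗∗) $X_\delta$ contains a tail of $e_\delta$. Thus $X_\delta$ is a club in δ. No limit point of $X_\delta$ belongs to any $I_\gamma$.

**Claim 1.** *If $\gamma\in H\cap(\delta+1)$ belongs to no $I_\zeta$, then $z_\gamma\in\operatorname{nacc}(X_\delta)$.*

*Proof.* It suffices to show that $z_\gamma\in X_\delta$. Suppose $y_\zeta<z_\gamma<z_\zeta$. Then γ and ζ are distinct ancestors of $z_\gamma$, so the larger is an ancestor of the smaller.

If $\zeta<\gamma$, then $z_\gamma<\zeta$, and (c) gives $y_\zeta\ge z_\gamma$, a contradiction.

If $\zeta>\gamma$, then $y_\zeta<\gamma$ and $\gamma\notin I_\zeta$ give $z_\zeta<\gamma$. Now (c) gives $z_\zeta\le y_\gamma<z_\gamma$, again a contradiction. ∎

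**Claim 2.** *If $\alpha\in X_\delta'$ is active, then $X_\delta\cap\alpha$ hits $B_\alpha$.*

*Proof.* Apply (W3) to the walk from δ to α, and put $\beta=\delta_m$. Then $P_\alpha\subseteq R_\beta$. Since α belongs to no $I_\zeta$, each $I_\zeta\cap\alpha$ is bounded in α. So for every sufficiently large $\gamma\in P_\alpha$, the walk to γ begins with $\delta_0,\dots,\delta_m$, and γ lies in no $I_{\delta_j}$ with $j\le m$.

Suppose such a γ belongs to some $I_\zeta$. By (∗∗), ζ is on the walk to γ, and it must come strictly after β. Thus β is an ancestor of ζ. By (a), $i_\beta$ belongs to the label of $I_\zeta$, contradicting (∗).

By Claim 1, every such γ has $z_\gamma\in\operatorname{nacc}(X_\delta)$. Also $z_\gamma\in A_\gamma\subseteq B_\alpha$, and
$$\sup(e_\beta\cap\gamma)\le\ell(\gamma,\delta)<z_\gamma<\gamma<\alpha .$$
As $\alpha\in e_\beta'$, these points $z_\gamma$ are cofinal in α. ∎

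**Claim 3.** *The family $\mathcal X$ of all $X_\delta$ is thin.*

*Proof.* Fix α. For limit $\delta\ge\alpha$, with walk $\delta_0>\dots>\delta_n=\alpha$, record:

* $\operatorname{tr}(\alpha,\delta)$ and $\langle i_{\delta_j}:j\le n\rangle$;
* the triples $(j,\min(y_{\delta_j},\alpha),\min(z_{\delta_j},\alpha))$ for $j\le n$ with $\delta_j\in H$.

There are at most λ possible records. We show that the record determines $X_\delta\cap\alpha$.

If $\gamma\ge\alpha$ and $I_\gamma\cap\alpha\ne\emptyset$, then γ is some $\delta_j$, by (∗∗) and (W1). So the record gives $(y_\gamma,z_\gamma)\cap\alpha$.

If $\gamma\in H\cap\alpha$, then by (W1) the record determines $\ell(\gamma,\delta)$, the ancestors of γ below α, and the set of $j$ for which $\delta_j$ is an ancestor of γ. By induction on $\rho(\gamma,\delta)$, it therefore determines the requirements (a)–(c), and hence $I_\gamma$. ∎

Return to the ground model. By Lemma 2.1, $\mathcal X^*$ generates a coherent system $\langle\mathcal C_\alpha\rangle$. Let $B\subseteq\kappa$ be cofinal. By the chain condition, some ground-model club $D$ is forced to consist of limit points of $\{\gamma\in H:A_\gamma\subseteq B\}$. Choose $\alpha\in D$ with $B_\alpha=B\cap\alpha$.

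Every condition forces that α is active. By Claim 2, every member of $\mathcal C_\alpha$ hits $B$. Thus $\mathsf P(\kappa)$ holds, and Proposition 4.2 is proved. ∎

### Proof of Theorem A

The implications (1)⇒(2) and (3)⇒(4) are trivial. Mild forcing preserves $2^\lambda=\lambda^+$ and $\square^*_\lambda$. So Lemma 4.1, applied in the extension, and Proposition 4.2 give (2)⇒(3). Lemma 3.1 and Proposition 3.2 with $\chi=\omega$ give (3)⇒(1).

If (4) holds, then (3) holds in a mild extension, and hence so does (1). A two-step iteration gives (2).

For regular λ, Proposition 4.2 also gives (2)⇒(5), and (5)⇒(3) is immediate. Finally, apply Proposition 3.2 to a witness for (5) with the trivial decoration. If $\lambda^{\aleph_0}=\lambda$, take $\chi=\aleph_1$. Clubs of kind (b) then have no accumulation points, so the tree forces $\square_\lambda$. If $\lambda^{<\lambda}=\lambda$, taking $\chi=\lambda$ gives $\square^B_\lambda$. ∎

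## 5. Nonreflecting sets of the critical cofinality

**Lemma 5.1.** *Let μ be an infinite cardinal. Given at most μ sets of ordinals, each of size greater than μ, some discrete subset of their union meets all of them.*

*Proof.* Shrink each set to order type $\mu^+$, and let Σ be the set of their suprema. Each $\sigma\in\Sigma$ has cofinality $\mu^+$, so $\sup(\Sigma\cap\sigma)<\sigma$. Within $(\sup(\Sigma\cap\sigma),\sigma)$, recursively choose one point from each set with supremum σ, always strictly above the supremum of the earlier choices in this interval. The set of all chosen points is discrete. ∎

**Proposition 5.2.** *Under the hypotheses of Theorem B, (ii) implies $\mathsf P(\kappa)$.*

*Proof.* Fix a nonreflecting stationary $S\subseteq E^\kappa_\theta$, where $\theta<\lambda$. For each limit β choose a club $e_\beta$ of order type $\operatorname{cf}\beta$, contained in a club in β from a fixed weak square system, with $\operatorname{acc}(e_\beta)\cap S=\emptyset$. Proper initial segments of the weak square clubs have size less than λ. Since $2^{<\lambda}=\lambda$, the resulting C-sequence is thin.

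If $\theta\ne\operatorname{cf}\lambda$, then F1 gives (†), and Proposition 4.2 applies with the trivial forcing. This case is due to [3].

So assume $\theta=\operatorname{cf}\lambda$. Then λ is a singular strong limit. Fix increasing infinite cardinals $\langle\lambda_k:k<\theta\rangle$ cofinal in λ. We shall verify the hypotheses of Lemma 2.2 without using $\diamondsuit(S)$.

For $\alpha\in S$ and $k<\theta$, let $W_k(\alpha)$ be the set of $\xi<\alpha$ such that every $\beta>\xi$ on the walk from α to ξ satisfies:

* $\operatorname{otp}(e_\beta\cap\xi)\le\lambda_k$;
* if $\beta\in S$, then $\operatorname{otp}(e_\beta\cap\xi)\le k$.

These sets have the following properties.

1. They increase with $k$, and their union is α.
2. $|W_k(\alpha)|\le\lambda_k$, because the finite sequence of order types determines the walk.
3. $W_k(\alpha)'\cap S=\emptyset$. Indeed, let $\gamma\in S$ with $\gamma\le\alpha$. For all large $\xi<\gamma$, the walk to ξ passes through γ by (W2), and $\operatorname{otp}(e_\gamma\cap\xi)>k$. In particular, $W_k(\alpha)$ is bounded in α.
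4. The family $\mathcal W$ of all subsets of the sets $W_k(\alpha)$ is thin. By (W1), for $\beta\le\alpha$ the set $W_k(\alpha)\cap\beta$ is determined by $k$, $\operatorname{tr}(\beta,\alpha)$, and the indices at which the walk to β visits $S$. Each such set has fewer than λ subsets.

Enumerate $[\kappa]^\lambda$ as $\langle Z_\zeta:\zeta<\kappa\rangle$. For $\alpha\in S$, $\eta<\alpha$ and $k,m<\theta$, use Lemma 5.1 to fix a discrete set
$$Y(\alpha,\eta,k,m)\subseteq W_m(\alpha)\cap(\eta,\alpha)$$
that meets $Z_\zeta$ whenever $\zeta\in W_k(\alpha)$ and $|Z_\zeta\cap W_m(\alpha)\cap(\eta,\alpha)|>\lambda_k$.

Let $e_\alpha(j)$ denote the $j$-th element of $e_\alpha$. For $f:\theta\to\theta\times\theta$, define by recursion on $j<\theta$
$$\eta_j=\sup\Bigl(\{e_\alpha(j)\}\cup\bigcup_{i<j}Y_i\Bigr),\qquad Y_j=Y(\alpha,\eta_j,f(j)).$$
By property 3 and $\operatorname{cf}\alpha=\theta$, each $\eta_j$ is below α. The set $Y_{\alpha,f}=\bigcup_{j<\theta}Y_j$ is discrete. Since θ is regular, for each $\beta<\alpha$ the set $Y_{\alpha,f}\cap\beta$ is contained in a single $W_m(\alpha)$.

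Let $\mathcal K$ consist of the $e_\beta$ for limit β, and the clubs $\operatorname{cl}(Y_{\alpha,f})$ for which $\sup Y_{\alpha,f}=\alpha$. By properties 2 and 3, these clubs have order type at most λ and no accumulation points in $S$. By property 4 and $2^\theta<\lambda$, the family $\mathcal K$ is thin.

Let $B\subseteq\kappa$ be cofinal. As $S$ is stationary, there is $\alpha\in S$ such that for every $\eta<\alpha$ some $\zeta<\alpha$ has $Z_\zeta\subseteq B\cap(\eta,\alpha)$. Define $f$ recursively. Given $\eta_j$, choose such a ζ for $\eta_j$, and choose $k$ with $\zeta\in W_k(\alpha)$. Since $|Z_\zeta|=\lambda>\lambda_k\cdot\theta$, some $m$ has $|Z_\zeta\cap W_m(\alpha)|>\lambda_k$. Put $f(j)=(k,m)$.

Every $Y_j$ now meets $B$, so $\operatorname{cl}(Y_{\alpha,f})$ belongs to $\mathcal K$ and hits $B$. By F1 and Lemma 2.2, $\mathsf P_\lambda(S)$ holds. ∎

### Proof of Theorem B and the Corollary

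The standing hypotheses of Theorem B persist in mild extensions. If (i) or (ii) holds in such an extension, then $\mathsf P(\kappa)$ holds there, by F2 or Proposition 5.2. So condition (4) of Theorem A holds, and the tree exists. Conversely, $\square_\lambda$ implies both (i) and (ii).

Part (a) of the Corollary follows from F3, Theorem B and the last part of Theorem A.

For part (b), adding a Cohen subset of $\lambda^+$ adds no λ-sequences and forces $2^\lambda=\lambda^+$. Apply F4 and Theorem B in that extension. ∎

## 6. Inaccessible cardinals: proof of Theorem C

The closure argument below adapts Shelah's device of making clubs absorb the ladders attached to their limit points [11, Chapter III].

Let $E$ be the club of uncountable strong limit cardinals below κ. We may assume $S\subseteq E$. The sets on which diamond fails form a normal ideal, and cofinality is regressive on singular cardinals. So we may also assume that either $S$ consists of regular cardinals, or $S\subseteq E^\kappa_\theta$ for a fixed θ.

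Fix a $\diamondsuit(S)$-sequence $\langle A_\alpha:\alpha\in S\rangle$. In this section, call $\alpha\in S$ *active* if $|A_\alpha|=\alpha$. For limit $\delta<\kappa$ let
$$\mathcal C_\delta=\{C\text{ club in }\delta:\ C\cap\alpha\text{ hits }A_\alpha\text{ for every active }\alpha\in C'\}.$$
These sets satisfy the coherence requirement and have size less than κ. For each cofinal $B\subseteq\kappa$, some active α has $A_\alpha=B\cap\alpha$, and then every member of $\mathcal C_\alpha$ hits $B$. So $\mathsf P(\kappa)$ follows once we show that every $\mathcal C_\delta$ is nonempty.

**Case 1: some club $C$ in δ has $\operatorname{acc}(C)\cap S=\emptyset$.** If δ is not active, then $C\in\mathcal C_\delta$. If δ is active, choose a discrete cofinal $Y\subseteq A_\delta$ with a point of $C$ between any two of its points. Then $\operatorname{cl}(Y)\in\mathcal C_\delta$.

This case applies if $\delta\notin E$, and by hypothesis if $\delta\in E$ is regular. It applies to singular δ when $S$ consists of regular cardinals: take a club of order type $\operatorname{cf}\delta$ lying above $\operatorname{cf}\delta$. It also applies when $S\subseteq E^\kappa_\theta$ and $\operatorname{cf}\delta\le\theta$. One case remains.

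**Case 2: $S\subseteq E^\kappa_\theta$, $\delta\in E$ is singular, and $\mu=\operatorname{cf}\delta>\theta$.** Here $\omega_1\le\mu<\mu^+<\delta$. For active $\alpha>\mu^+$ put
$$R_\alpha=\{\gamma\in A_\alpha'\cap(\mu^+,\alpha):\operatorname{cf}\gamma=\mu^+\}.$$
Since α is a cardinal and $\operatorname{otp}(A_\alpha)=\alpha$, we have $|R_\alpha\setminus\eta|=\alpha>\mu$ for all $\eta<\alpha$.

Choose $\tau\in\{\omega,\omega_1\}$ different from θ. Build an increasing sequence $\langle X_j:j<\tau\rangle$ of subsets of $(\mu^+,\delta)$, each of size μ. Let $X_0$ be cofinal in δ, and take unions at limit stages. To form $X_{j+1}$, add for each active $\alpha\in X_j'$ not treated earlier a cofinal set $P_\alpha\subseteq R_\alpha$ of order type θ. At most μ points have been used at any time, so we can keep all the $P_\alpha$ pairwise disjoint.

Let $X=\operatorname{cl}(\bigcup_{j<\tau}X_j)$, a club in δ of size μ. Every active $\alpha\in X'$ has cofinality $\theta\ne\tau$. So it belongs to some $X_j'$, and it was treated.

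For each such α and each $\gamma\in P_\alpha$, we have $\sup(X\cap\gamma)<\gamma$, because $\operatorname{cf}\gamma>|X|$. Add to $X$ one point of $A_\alpha\cap(\sup(X\cap\gamma),\gamma)$. The $P_\alpha$ are disjoint, so each gap of $X$ receives at most one point. The resulting club $C$ therefore has $C'=X'$, and the added points lie in $\operatorname{nacc}(C)$. Those added for α are cofinal in α. Hence $C\in\mathcal C_\delta$.

This proves $\mathsf P(\kappa)$.

We obtain the tree as in [6]. Apply Proposition 3.2 with $\chi=\omega$ and the trivial decoration. The tree adds a coherent sequence with $D_\alpha\in\mathcal C_\alpha$. Suppose a club $D$ threads it. By the chain condition, $\operatorname{acc}(D)$ contains a ground-model club $B$. Choose α such that every member of $\mathcal C_\alpha$ hits $B$. Then $\alpha\in\operatorname{acc}(D)$, so $D\cap\alpha=D_\alpha$ hits $\operatorname{acc}(D)$, which is impossible. Thus the tree forces $\square(\kappa)$.

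Finally, if κ is not Mahlo, let $S$ be a club containing no inaccessible cardinal. Then $S$ is bounded below each inaccessible $\delta<\kappa$, and $\diamondsuit(\kappa)$ gives $\diamondsuit(S)$. ∎
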